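\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[hmargin={3cm,3cm},vmargin={2.4cm,2.6cm}]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\tg}{\tilde g}
\newcommand{\tB}{\tilde B}
\newcommand{\pr}{\noindent\textit{Proof: }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}

\begin{document}

\title{The Riesz transform on manifolds whose negative Ricci curvature is small at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a complete Riemannian manifold with a Sobolev inequality of dimension $n$. Suppose that the negative part of its Ricci curvature is in $L^{n/2}$, or only that it is small at infinity in the sense of quadratic forms. We prove that the Riesz transform $d\Delta^{-1/2}$ is bounded on $L^p$ for all $1<p<\infty$ if $M$ has one end, and exactly for $1<p<n$ otherwise. This was known under the subcritical hypothesis $L^{\frac n2-\varepsilon}\cap L^\infty$. At the critical exponent, the Gaussian estimate for the heat kernel on 1-forms may fail. We then extend the one-ended statement to manifolds with no Sobolev inequality, such as doubling manifolds with a Gaussian heat kernel bound and at least cubic volume growth. On the latter, if the curvature is in the Kato class at infinity, we show that the gradient of the heat kernel has a Gaussian bound if and only if there is one end.
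\end{abstract}

\section{Introduction and statements of the results}

\subsection{Riesz transform and negative Ricci curvature}

Throughout, $(M,g)$ is a complete, connected, non-compact Riemannian manifold of dimension $m$, without boundary. We write $\Delta=d^\star d$ for its Laplacian, $p_t(x,y)$ for its heat kernel and $V(x,R)$ for the volume of the ball $B(x,R)$, and we fix a point $o\in M$. We let $\rho\geq0$ be the negative part of the lowest eigenvalue of the Ricci tensor, so that $Ric\geq-\rho g$.

The problem of finding the exponents $p$ for which the Riesz transform $\Rz=d\Delta^{-1/2}$ is bounded on $L^p$ goes back to Strichartz \cite{Str}. The range $p\leq2$ has recently been settled by Chen, Jiang, Li and Li, who proved a conjecture of Coulhon and Duong.

\begin{thm}[\cite{CJLL}]\label{CJLL}
On every complete non-compact manifold, $\Rz$ is bounded on $L^p$ for $1<p\leq2$.
\end{thm}

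For $p>2$ the geometry matters. All exponents are allowed if $\rho=0$ \cite{Bak}, but only $p<n$ on the connected sum of two copies of $\R^n$, $n\geq 3$ \cite{CCH}. To describe what is known when $\rho\neq0$, we need some terminology.

\begin{defin}
$M$ satisfies the \textbf{Sobolev inequality} of dimension $n>2$ if
\begin{equation}\tag{$\mathcal S_n$}\label{S}
\|\varphi\|_{\frac{2n}{n-2}}\leq C\|d\varphi\|_2,\quad\forall\varphi\in C_0^\infty(M).
\end{equation}
The \textbf{doubling property}, the \textbf{Gaussian upper estimate} and the \textbf{Gaussian gradient estimate} are the following inequalities, for all $x,y\in M$ and $t>0$:
\begin{gather}
V(x,2t)\leq CV(x,t),\tag{D}\label{D}\\
p_t(x,y)\leq \frac{C}{V(x,\sqrt t)}\,e^{-cd^2(x,y)/t},\tag{UE}\label{UE}\\
|\nabla_xp_t(x,y)|\leq \frac{C}{\sqrt t\,V(x,\sqrt t)}\,e^{-cd^2(x,y)/t}.\tag{GG}\label{GG}
\end{gather}
We denote by (GF) the analogue of \eqref{UE} for the Hodge Laplacian on 1-forms.
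\end{defin}

Under \eqref{D} and \eqref{UE}, the estimate (GF) implies \eqref{GG} and the boundedness of $\Rz$ on $L^p$ for all $1<p<\infty$ \cite{CD,ACDH}. The results that we improve are the following.

\begin{thm}[Devyver \cite{Dev1}, He \cite{He}]\label{known}
Assume \eqref{S}, $V(x,R)\simeq R^n$ for all $x\in M$ and $R\geq1$, and $\rho\in L^{\frac n2-\varepsilon}\cap L^\infty$ for some $\varepsilon>0$.
\begin{enumerate}
\item (Devyver) If $M$ carries no non-zero $L^2$ harmonic 1-form, then (GF) holds and $\Rz$ is bounded on $L^p$ for $1<p<\infty$. (According to \cite{CDS}, one should take $n>4$ here.) With no condition on harmonic forms, $\Rz$ is bounded on $L^p$ for $1<p<n$ if $n>3$.
\item (He) For $2<p<\infty$, $\Rz$ is bounded on $L^p$ after subtraction of a finite-rank operator whose values are differentials of harmonic functions. If $M$ has one end, $\Rz$ is bounded on $L^p$ for $1<p<\infty$, as Devyver had conjectured.
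\end{enumerate}
\end{thm}

Three remarks on this theorem explain our aims.
\begin{enumerate}
\item The volume hypothesis follows from the other two \cite{He}; see also \cite{Car1,Car2}. The curvature hypothesis, however, lies on both sides of the scale-invariant condition $\rho\in L^{n/2}$. It forces $\rho$ to be bounded and to belong to the \textbf{Kato class at infinity}, which means that $\|\Delta^{-1}(\rho\mathbf 1_{M\setminus B(o,R)})\|_\infty\to0$ as $R\to\infty$. Neither property follows from $\rho\in L^{n/2}$.
\item Coulhon, Devyver and Sikora \cite{CDS} replaced \eqref{S} by \eqref{D}, \eqref{UE} and $V(o,R)\geq cR^\kappa$ with $\kappa>4$, under a Kato-type condition. They need all $L^2$ harmonic 1-forms to vanish, which is more than having one end. Under a strong positivity hypothesis on quadratic forms, Chen, Magniez and Ouhabaz \cite{CMO} obtain a bounded range of exponents. Without doubling, Chen, Duong, Li and Yan \cite{CDLY} obtain all $p>2$ from the pointwise bound $|de^{-t\Delta}f|^2\leq Ce^{-t\Delta}|df|^2$.
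\item Devyver \cite{Dev2} asked whether \eqref{GG} holds under a weaker hypothesis than the vanishing of $L^2$ harmonic 1-forms. He proved it, for instance, for certain one-ended manifolds of dimension $n>8$ that are conical at infinity.
\end{enumerate}

\subsection{Our results}

Our hypothesis on the curvature is the following.

\begin{defin}
We say that $\rho$ is \textbf{small at infinity} if for every $\lambda>0$ there is a compact set $K_\lambda$ such that
\begin{equation}\tag{N}\label{N}
\lambda\int_M\rho\varphi^2\leq\int_M|d\varphi|^2,\quad\forall\varphi\in C_0^\infty(M\setminus K_\lambda).
\end{equation}
\end{defin}

By H\"older's inequality, \eqref{N} follows from \eqref{S} and $\rho\in L^{n/2}$. It also holds if $\rho$ is in the Kato class at infinity (see Section \ref{secGG}). Our main result is:

\begin{thm}\label{A}
Assume that $M$ satisfies \eqref{S} and that $\rho\in L^{n/2}$, or more generally that $\rho$ is small at infinity. Then $n=\dim M$, the number $k$ of ends of $M$ is finite, and we have the following alternative.
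\begin{enumerate}
\item If $k=1$, the Riesz transform is bounded on $L^p$ for all $1<p<\infty$.
\item If $k\geq2$ and $1<p<\infty$, the Riesz transform is bounded on $L^p$ if and only if $p<n$.
\end{enumerate}
In both cases there is a projection $Q$, onto a $(k-1)$-dimensional space of differentials of bounded harmonic functions, such that $(I-Q)\Rz$ is bounded on $L^p$ for all $2<p<\infty$.
\end{thm}

No lower bound on the curvature is assumed, nor any hypothesis on volume growth or on harmonic forms, and $n=3$ is allowed. The form of the last assertion is taken from \cite{He}. The next example shows that Theorem \ref{A} cannot be obtained through (GF), and that the exponent $n/2$ cannot be raised.

\begin{ex}\label{example}\rm
On $\R^n$, $n\geq3$, consider the metric $dr^2+w(r)^2g_{S^{n-1}}$, where $w(0)=0$, $w'=1+\epsilon(r)$, and $\epsilon\geq0$ is smooth, bounded and zero near $0$. It is bi-Lipschitz to the Euclidean metric, so \eqref{S}, \eqref{D} and \eqref{UE} hold.

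Suppose first that $\epsilon=1/\log r$ for large $r$. Then $\rho=O(r^{-2}/\log r)$ lies in $L^{n/2}\cap L^\infty$, and Theorem \ref{A} applies. There is no non-zero $L^2$ harmonic 1-form, by simple connectedness, Lemma \ref{bochner} and Corollary \ref{liouville}. Let $u=a(r)Y$ be harmonic, where $Y$ is a spherical harmonic of degree one and $a(r)=r$ near $0$. The function $y=wa'/a$ solves $wy'=n-1-y^2-(n-2)w'y$, whence $0<y\leq1$. Thus $a(r)\leq C\exp\int_1^rds/w(s)=o(r)$. A non-constant harmonic function of sublinear growth is incompatible with \eqref{GG}, by \eqref{RH} below. Hence \eqref{GG} and (GF) both fail.

Suppose next that $\epsilon$ is a positive constant for large $r$. Then $\rho=O(r^{-2})$ lies in weak $L^{n/2}$ and in $L^q$ for all $q>n/2$, but $\Rz$ is unbounded on $L^p$ for large $p$, by \cite[Theorem 1.2]{GH}.
\end{ex}

The one-ended statement needs much less than \eqref{S}. If $M$ is non-parabolic, we fix a non-zero $\varphi_0\geq0$ in $C_0^\infty(M)$ and put $G=\Delta^{-1}\varphi_0$. With $\lambda_1$ the first Dirichlet eigenvalue, consider the condition
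\begin{equation}\tag{H}\label{H}
M\text{ is non-parabolic},\qquad G\to0\text{ at infinity},\qquad\lambda_1(\{G>s\})\geq cs^2\ \text{ for }0<s\leq1 .
\end{equation}
It says that $M$ is at least three-dimensional at infinity.

\begin{thm}\label{B}
Assume that $\rho$ is small at infinity and that \eqref{H} holds. The latter is the case if $M$ satisfies \eqref{D}, \eqref{UE} and $V(o,R)\geq cR^3$ for $R\geq1$. Then the following are equivalent:
\begin{enumerate}
\item $M$ has one end;
\item the Riesz transform is bounded on $L^p$ for all $1<p<\infty$;
\item the Riesz transform is bounded on $L^m$, where $m=\dim M$.
\end{enumerate}
\end{thm}

In the Kato class, the same geometric argument characterises \eqref{GG}.

\begin{thm}\label{C}
Assume \eqref{D}, \eqref{UE}, $V(o,R)\geq cR^3$ for $R\geq1$, and that $\rho$ is in the Kato class at infinity. Then \eqref{GG} holds if and only if $M$ has one end.
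\end{thm}

This applies in particular under the hypotheses of Theorem \ref{known}.

\begin{rem}\rm
We do not know whether non-parabolicity alone can replace \eqref{H} in the implication $1\Rightarrow2$ of Theorem \ref{B}. Theorem \ref{CJLL} is used only for the exponents $p<2$ and in the proof of unboundedness.
\end{rem}

The proof has a geometric part and an analytic part. In Section \ref{secgeo}, a conformal change of metric shows that a harmonic function whose gradient decays in a weak sense has a limit along each end. In Section \ref{secRiesz}, we turn this into a weighted estimate for the Hessian by compactness. We then pass from that estimate to the Riesz transform by a convexity argument, which needs no bound on the heat kernel when there is one end. The three theorems are deduced in Section \ref{secappl}.

\section{Preliminaries}

All functions are real. We write $P_t=e^{-t\sqrt\Delta}$. This is a contraction semigroup on $L^p$, bounded analytic for $1<p<\infty$.

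If $M$ is non-parabolic, then $m\geq2$ and the volume is infinite. The completion $H_0^1$ of $C_0^\infty(M)$ for the norm $\|d\varphi\|_2$ embeds continuously in $W^{1,2}_{loc}$, and it contains $W^{1,2}(M)$. For $\varphi\in C_0^\infty(M)$, we have $\Delta^{-1}\varphi\in H_0^1$, and $|\Delta^{-1}\varphi|\leq C_\varphi G$ by the maximum principle. Since $G$ is positive and superharmonic, we have the Hardy inequality
\begin{equation}\label{hardy}
\int_M\varphi^2|d\log G|^2\leq4\int_M|d\varphi|^2,\quad\forall\varphi\in H_0^1.
\end{equation}

\subsection{Consequences of the Sobolev inequality}

We recall some classical consequences of \eqref{S} (see \cite{SC}). One has $n\geq m$ and $p_t(x,y)\leq Ct^{-n/2}e^{-d^2(x,y)/5t}$. Hence $M$ is non-parabolic, $G\to0$ at infinity, and $\|P_t\|_{p,\infty}\leq Ct^{-n/p}$. Applying \eqref{S} to powers of $|\varphi|$ gives
\begin{equation}\label{Sq}
\|\varphi\|_{\frac{nq}{n-q}}\leq C\|d\varphi\|_q,\quad 2\leq q<n,\ \varphi\in C_0^\infty(M).
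\end{equation}

\begin{lem}\label{Hholds}
Condition \eqref{H} holds if $M$ satisfies \eqref{S} with $n\geq3$. It also holds if $M$ satisfies \eqref{D}, \eqref{UE} and $V(o,R)\geq cR^3$ for $R\geq1$.
\end{lem}
\pr In the first case, testing $\Delta G=\varphi_0$ against $\min(G,s)$ gives $\|d\min(G,s)\|_2^2\leq Cs$. By \eqref{S}, the set $\Omega=\{G>s\}$ has volume $|\Omega|\leq Cs^{-n/(n-2)}$. Therefore $\lambda_1(\Omega)\geq c|\Omega|^{-2/n}\geq cs^{2/(n-2)}\geq cs^2$.

In the second case, integrating \eqref{UE} in $t$ gives $G(x)\leq C/d(o,x)$, so that $\{G>s\}\subset B(o,C/s)$. Moreover \eqref{D} and \eqref{UE} imply the relative Faber--Krahn inequality \cite{Gri}, and in particular $\lambda_1(B(o,R))\geq cR^{-2}$.\cqfd

\subsection{Consequences of smallness at infinity}

From now on, $M$ is non-parabolic and $\rho$ is small at infinity.

\begin{lem}\label{WF}
For every $\lambda>0$ there is a non-negative $W\in C_0^\infty(M)$ such that
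\begin{equation}\label{W}
\lambda\int_M\rho\varphi^2\leq\int_M|d\varphi|^2+\int_MW\varphi^2,\quad\forall\varphi\in C_0^\infty(M).
\end{equation}
There is also a smooth function $F>0$ on $M$ such that $\Delta F\geq\lambda\rho F$ outside a compact set.
\end{lem}
\pr Take smooth functions with $\chi_0^2+\chi_1^2=1$, where $\chi_0$ has compact support and $\chi_1=0$ near $K_\lambda$. Apply \eqref{N} to $\chi_1\varphi$, and use the identity $\sum_i|d(\chi_i\varphi)|^2=|d\varphi|^2+\varphi^2\sum_i|d\chi_i|^2$. This gives \eqref{W} for any $W\geq\lambda\rho\chi_0^2+\sum_i|d\chi_i|^2$.

By non-parabolicity there is a continuous $w>0$ with $\int w\varphi^2\leq\int|d\varphi|^2$. Choose a smooth $q$ with $\lambda\rho\leq q\leq\lambda\rho+w/2$, and let $W$ correspond to $2\lambda$. Then $\Delta+W/2-q\geq0$, so this operator annihilates a smooth positive function $F$ \cite{FCS}.\cqfd

For $p\geq2$ and a smooth function $u$, we put
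$$J(u)=\int_M|du|^{p-2}|\nabla du|^2.$$

\begin{lem}\label{bochner}
Let $p\geq2$, and let $W$ correspond to $\lambda=p^2$. Let $u$ be smooth, with $\Delta u\in L^p$.
\begin{enumerate}
\item If $du\in L^p$, then $|du|^{p/2}\in H_0^1$ and
\begin{equation}\label{JW}
J(u)\leq C\int_M|du|^{p-2}|\Delta u|^2+C\int_MW|du|^p .
\end{equation}
\item If $u\in L^p$, then $\|du\|_p\leq C(\|u\|_p+\|\Delta u\|_p)$.
\end{enumerate}
\end{lem}
\pr Put $\psi=|du|$. Let $\eta\geq0$ be Lipschitz with compact support, and set $J_\eta=\int\eta^2\psi^{p-2}|\nabla du|^2$. Pair the Bochner formula $d\Delta u=\nabla^\star\nabla du+Ric(du)$ with $\eta^2\psi^{p-2}du$, and integrate by parts on both sides. Dropping the non-negative term $(p-2)\int\eta^2\psi^{p-2}|d\psi|^2$, we get
$$J_\eta\leq\int\rho\eta^2\psi^p+C\int\eta^2\psi^{p-2}|\Delta u||\nabla du|+2\int\eta|d\eta|\psi^{p-1}\big(|\nabla du|+|\Delta u|\big).$$
By \eqref{W} with $\varphi=\eta\psi^{p/2}$, the first term on the right is at most $\frac12J_\eta+\int\psi^p(|d\eta|^2+W\eta^2)$. The Cauchy--Schwarz inequality then yields
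\begin{equation}\label{Jeta}
J_\eta\leq C\int\eta^2\psi^{p-2}|\Delta u|^2+C\int\psi^p\big(|d\eta|^2+W\eta^2\big).
\end{equation}
If $du\in L^p$, let $\eta\uparrow1$ with $\|d\eta\|_\infty\to0$. This gives \eqref{JW}, and hence $\psi^{p/2}\in W^{1,2}(M)$.

For the second assertion, let $0\leq\zeta\leq1$ be compactly supported with $|d\zeta|\leq1$, and put $X=\|\zeta\psi\|_p$. With $\eta=\zeta^{(p+2)/2}$, H\"older's inequality gives
$$X^p=\int u\,d^\star(\zeta^p\psi^{p-2}du)\leq C\|u\|_p\big(X^{\frac{p-2}2}J_\eta^{1/2}+X^{p-1}\big).$$
By \eqref{Jeta}, $J_\eta\leq C(\|\Delta u\|_p^2X^{p-2}+X^p)$. So $X^2\leq C\|u\|_p(\|\Delta u\|_p+X)$, and it remains to let $\zeta\uparrow1$.\cqfd

\section{Harmonic functions on the ends}\label{secgeo}

In this section we also assume that $G\to0$ at infinity. Fix $\lambda\geq\lambda_0$, where $\lambda_0\geq2m$ depends only on $m$ and will be increased twice below. Fix a smooth $F>0$ and a compact set $K\supset K_\lambda$ such that $\Delta F\geq\lambda\rho F$ and $\Delta G=0$ outside $K$. We put
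$$\tg=F^{2/\lambda}g,\qquad\alpha=\frac{m-1}m,\qquad\gamma=\frac1\alpha-\frac1\lambda>1+\frac1{2m}.$$
Thus $|du|_{\tg}=F^{-1/\lambda}|du|$.

\subsection{Decay of the gradient}

We compare gradients with powers of the Green function, in the spirit of Colding \cite{Col} and Carron \cite{Car1}. Let $\alpha\leq a<\lambda$. Since $\alpha\geq\frac{m-2}{m-1}$, the Bochner formula and the refined Kato inequality $|\nabla du|^2\geq\frac m{m-1}\big|d|du|\big|^2$ give
$$\Delta|du|^a\leq a\rho|du|^a$$
wherever $u$ is harmonic and $du\neq0$. On the other hand, by concavity of geometric means, the functions $\Phi_a=F^{a/\lambda}G^{1-a/\lambda}$ and $\Psi=F^{\alpha/\lambda}$ satisfy
$$\Delta\Phi_a\geq a\rho\Phi_a,\qquad\Delta\Psi\geq\alpha\rho\Psi\qquad\text{outside }K.$$
For a constant $\Lambda\geq0$, consider
\begin{equation}\label{z}
z=\frac{|du|^\alpha-\Lambda\Phi_\alpha}{\Psi}=|du|_{\tg}^\alpha-\Lambda G^{\alpha\gamma}.
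\end{equation}
These inequalities show that $\mathrm{div}(\Psi^2\nabla z)\geq0$ at the points outside $K$ where $u$ is harmonic and $z>0$. So $\max(z,0)$ obeys the maximum principle on domains outside $K$ on which $u$ is harmonic.

\begin{lem}\label{decay}
Let $2\leq p<2\lambda$. Let $u$ be smooth on $M$ and harmonic outside a compact set, with $|du|^{p/2}\in H_0^1$. Then $|du|_{\tg}\leq CG^\gamma$.
\end{lem}
\pr Enlarge $K$ so that $u$ is harmonic outside it, and put $a=p/2$. For $\Lambda$ large, $\zeta=(|du|^a-\Lambda\Phi_a)_+$ vanishes near $K$, and $\Delta\zeta\leq a\rho\zeta$ on $\{\zeta>0\}$. Test this against $\eta^2\zeta$, where $\eta=\min(1,\log_+(G/s))$ has compact support. Using \eqref{N}, we obtain
$$\Big(1-\frac a\lambda\Big)\int|d(\eta\zeta)|^2\leq\int\zeta^2|d\eta|^2\leq\int_{\{G<es\}}|du|^p|d\log G|^2 .$$
By \eqref{hardy}, the right-hand side tends to $0$ with $s$. Hence $\zeta=0$, and $|du|_{\tg}\leq CG^{1/a-1/\lambda}\to0$ at infinity.

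Now choose $\Lambda$ in \eqref{z} so that $z<0$ near $K$. Since $z\to0$ at infinity, the maximum principle gives $z\leq0$.\cqfd

By Lemma \ref{bochner} with $p=2$, we may take $u=G$. It follows that $\log G$ is a proper Lipschitz function for $\tg$. Therefore \emph{$\tg$ is complete}.

\subsection{The geometry of the conformal metric}

The use of a conformal change to pass from a spectral curvature bound to a pointwise one goes back to Shen and Ye \cite{SY}; see also \cite{CMMR}. Put $\beta=\lambda^{-1}\log F$, $\phi=(m-2)\beta$, and
$$d\mu=F^{2/\lambda}dvol_g=e^{-\phi}dvol_{\tg}.$$
Then $\int|du|^2_{\tg}\,d\mu=\int|du|^2\,dvol_g$. So the weighted manifold $(M,\tg,\mu)$ has the same harmonic and superharmonic functions as $(M,g)$. The conformal transformation laws give
$$Ric_{\tg}+\nabla^{\tg}d\phi-\frac1m\,d\phi\otimes d\phi=Ric+\Big(\frac{\Delta F}{\lambda F}+\lambda|d\beta|^2\Big)g-\frac{(m-2)(2m-2)}m\,d\beta\otimes d\beta .$$
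Since $\lambda\geq2m$, this is non-negative outside $K$. In other words, the Bakry--\'Emery curvature of dimension $2m$ is non-negative there.

Let $\tilde d$ and $\tB$ denote the distance and the balls of $\tg$, and let $r=\tilde d(o,\cdot)$. Choose $a_0$ with $K\subset\tB(o,a_0)$, and put $R_0=10a_0$. For $r(x)\geq R_0$, let $B_x=\tB(x,r(x)/100)$. The ball $50B_x$ does not meet $K$.

We use the following standard consequences of the curvature bound \cite{Qian,Li,SC}. Their constants depend only on $m$.
\begin{itemize}
\item The Bishop--Gromov inequality with exponent $2m$ holds for $\mu$ on star-shaped sets avoiding $K$. In particular, $\mu$ is doubling inside $10B_x$.
\item Harnack's inequality and the Cheng--Yau gradient estimate hold on $B_x$ and on smaller concentric balls.
\item Moser's weak Harnack inequality holds for the superharmonic function $F$. That is, there is $\sigma=\sigma(m)>0$ such that
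\begin{equation}\label{wH}
\Big(\frac1{\mu(B)}\int_BF^\sigma d\mu\Big)^{1/\sigma}\leq C\inf_BF\qquad\text{for }B=B_x\text{ and }B=3B_x .
\end{equation}
\end{itemize}
We require $\lambda_0\geq m/\sigma$. By \eqref{wH} and doubling, if $\tilde d(x,x')\leq r(x)/100$ and $r(x')\geq R_0$, then
\begin{equation}\label{chain}
\inf_{B_{x'}}F\leq C\inf_{3B_x}F\leq C\inf_{B_x}F .
\end{equation}

\begin{prop}\label{geom}
Put $A_R=\{R\leq r\leq2R\}$, for $R\geq R_0$.
\begin{enumerate}
\item $A_R$ is covered by a bounded number of balls $\tB(x,R/100)$ with $x\in A_R$. In particular, $M$ has finitely many ends.
\item $vol_{\tg}(A_R)\leq CR^m$.
\item There are compactly supported Lipschitz functions $0\leq\eta_j\leq1$, equal to $1$ on any given compact set for large $j$, such that $\|d\eta_j\|_m\to0$. In particular, $m\geq3$.
\end{enumerate}
\end{prop}
\pr 1. This is the ball covering argument of Liu \cite{Liu}, with a weight. Cover $\{r=2a_0\}$ by closed subsets $U_1,\dots,U_L$ of diameter less than $a_0$. Let $M_l$ be the set of points joined to $o$ by a minimising geodesic that crosses $U_l$. For $x,y\in M_l$ we have $\tilde d(x,y)\leq r(x)+r(y)-3a_0$. Hence no minimising geodesic from $x$ to $y$ meets $\tB(o,a_0)$.

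Take a maximal $R/100$-separated family $(x_i)$ in $A_R$. The balls $D_i=\tB(x_i,R/200)$ are disjoint, and for each $i$ there is an index $l(i)$ with $\mu(D_i\cap M_{l(i)})\geq\mu(D_i)/L$. Fix $l$. Among the $N_l$ balls with $l(i)=l$, let $D$ have the least measure, and pick $y\in D\cap M_l$. The minimising geodesics from $y$ to the points of $M_l\cap A$, where $A=\{R/2\leq r\leq3R\}$, form a star-shaped subset of $\tB(y,6R)$ that avoids $K$. Therefore
$$N_l\,\mu(D)/L\leq\mu(M_l\cap A)\leq C\mu\big(\tB(y,R/200)\big)\leq C\mu(2D)\leq C\mu(D).$$
This bounds the number of points $x_i$. Each unbounded component of $\{r>R/2\}$ contains a point where $r=R$, and such points in distinct components are at distance at least $R$. So the number of ends is finite.

2. Let $x\in A_R$, and let $y$ minimise $F$ on $\overline{B_x}$. By \eqref{chain}, $\phi\geq\phi(y)-C$ on $3B_x$, and this ball contains $\tB(y,r(x)/50)$. We now use a comparison argument of Wylie and Yeroshkin \cite{WY}. Along a unit-speed minimising $\tg$-geodesic from $y$ in $3B_x$, let $\Theta(t)$ be the density of $vol_{\tg}$ in polar coordinates, and put
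$$\kappa=(\log\Theta)'-\phi',\qquad s(t)=\int_0^te^{-2(\phi-\phi(y))/(m-1)}\leq Ct .$$
Since $Ric_{\tg}+\nabla^{\tg}d\phi\geq0$, the Riccati inequality gives $\kappa'\leq-(\kappa+\phi')^2/(m-1)$. Hence $(\kappa/s')'\leq-s'(\kappa/s')^2/(m-1)$, and so $\kappa\leq(m-1)s'/s$. Integrating, we get $\Theta e^{-\phi}\leq e^{-\phi(y)}s^{m-1}$. Thus $\mu(B_x)\leq Ce^{-\phi(y)}R^m$. Since $(m-2)/\lambda\leq\sigma$, inequality \eqref{wH} gives
$$vol_{\tg}(B_x)=\int_{B_x}F^{(m-2)/\lambda}d\mu\leq Ce^{\phi(y)}\mu(B_x)\leq CR^m .$$
We conclude by the first assertion.

3. Let $\zeta_R=\min(1,(2-r/R)_+)$. The integral $\int|d\zeta_R|^m$ is conformally invariant, so it is bounded by the second assertion. The functions $\eta_j=\frac1j\sum_{i=j}^{2j-1}\zeta_{2^i}$ then satisfy $\|d\eta_j\|_m^m\leq Cj^{1-m}$. For $m=2$ this would contradict non-parabolicity.\cqfd

\subsection{Limits along the ends}

\begin{prop}\label{limits}
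Assume \eqref{H}. If $u$ is smooth and $|du|_{\tg}\leq CG^\gamma$, then $du\in L^m$ and $u$ has a finite limit along each end.
\end{prop}
\pr Let $r(x)\geq R_0$ be large. Apply \eqref{chain} at $O(\log r(x))$ successive points of a minimising geodesic from $o$ to $x$. This gives $\inf_{B_x}F\leq Cr(x)^b$, where $b$ depends only on $m$.

By Harnack's inequality, $B_x\subset\{G>cG(x)\}$. We apply \eqref{H} to the test function $\zeta=(1-100\,\tilde d(x,\cdot)/r(x))_+$. Its energy is at most $C\mu(B_x)/r(x)^2$. By the Cauchy--Schwarz inequality, doubling and \eqref{wH},
$$\int\zeta^2dvol_g\geq\frac14\int_{\frac12B_x}F^{-2/\lambda}d\mu\geq\frac{\mu(\frac12B_x)^2}{4\int_{B_x}F^{2/\lambda}d\mu}\geq c\,\mu(B_x)\big(\inf_{B_x}F\big)^{-2/\lambda}.$$
Hence $G\leq Cr^{-1+b/\lambda}$ at infinity. Our last requirement on $\lambda_0$ is that $(1+\frac1{2m})(1-b/\lambda_0)>1$. Then, for some $\delta>0$,
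$$|du|_{\tg}\leq Cr^{-1-\delta}.$$
By Proposition \ref{geom}(2) and conformal invariance, $du\in L^m$.

By Proposition \ref{geom}(1), $u(A_R)$ is covered by a bounded number of intervals of length $CR^{-\delta}$. Summing over dyadic annuli, we see that $u(\{r>R\})$ has Lebesgue measure at most $CR^{-\delta}$. The image under $u$ of a connected component of $\{r>R\}$ is an interval. So $u$ oscillates by at most $CR^{-\delta}$ on each such component.\cqfd

Let $k$ be the number of ends. For $1\leq i\leq k$, let $\chi_i$ be a smooth function equal to $1$ far out in the $i$-th end and to $0$ far out in the others. Put
$$h_i=\chi_i-\Delta^{-1}\Delta\chi_i,\qquad\Nc=\mathrm{span}(dh_1,\dots,dh_k).$$
Each $h_i$ is bounded and harmonic, $dh_i\in L^2$, and $|h_i-\chi_i|\leq CG$. By the maximum principle, a harmonic function with finite limits $a_i$ along the ends equals $\sum a_ih_i$. In particular $\sum h_i=1$, and $dh_1,\dots,dh_{k-1}$ is a basis of $\Nc$.

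\begin{cor}\label{liouville}
Assume \eqref{H}. If $u$ is harmonic on $M$ and $|du|^{p/2}\in H_0^1$ for some $p\geq2$, then $du\in\Nc$. Moreover $\Nc\subset L^2\cap L^m$. Under \eqref{S}, $\Nc\subset L^q$ for all $2\leq q<\infty$.
\end{cor}
\pr For the first claim, choose $\lambda>p/2$ and apply Lemma \ref{decay} and Proposition \ref{limits}. By Lemma \ref{bochner}(1), these two results also apply to $h_i$, with $p=2$, so $dh_i\in L^m$. Under \eqref{S}, $G\in L^q$ for $q\geq\frac{2n}{n-2}$. Lemma \ref{bochner}(2), applied to $h_i-\chi_i$, gives $dh_i\in L^q$ for these $q$. The other exponents follow by interpolation.\cqfd

\section{Boundedness of the Riesz transform modulo harmonic gradients}\label{secRiesz}

In this section we assume \eqref{N} and \eqref{H}, and we fix $2<p<\infty$. Choose smooth compactly supported 1-forms $\theta_1,\dots,\theta_{k-1}$ with $\langle dh_i,\theta_j\rangle=\delta_{ij}$, and let
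$$Q\omega=\sum_{i=1}^{k-1}\langle\omega,\theta_i\rangle\,dh_i .$$
This is a projection onto $\Nc$, and $Q=0$ if $k=1$.

\subsection{A weighted estimate for the Hessian}

\begin{prop}\label{hessian}
If $u$ is smooth, $du$ and $\Delta u$ are in $L^p$, and $Q\,du=0$, then
$$J(u)\leq C\int_M|du|^{p-2}|\Delta u|^2+C\min\big(\|du\|_p^p,\|\Delta u\|_p^p\big).$$
\end{prop}
\pr With $\|du\|_p^p$ in place of the minimum, this follows from \eqref{JW}. Suppose that it fails with $\|\Delta u\|_p^p$. Then there are admissible functions $u_j$ such that
$$J(u_j)=1,\qquad\int|du_j|^{p-2}|\Delta u_j|^2+\|\Delta u_j\|_p^p\to0 .$$
By \eqref{JW}, $\liminf\int W|du_j|^p>0$.

The functions $|du_j|^{p/2}$ are bounded in $H_0^1$, hence in $L^2_{loc}$. So the forms $|du_j|^{(p-2)/2}du_j$ are bounded in $W^{1,2}_{loc}$. By Rellich's theorem, a subsequence of them converges in $L^2_{loc}$. Along it, $du_j$ converges in $L^p_{loc}$ to a form $\omega$, and $\omega\neq0$.

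By the local Poincar\'e inequality, $\omega=du$ for some function $u$. This function is harmonic, because $\Delta u_j\to0$ in $L^p$. By weak compactness, $|du|^{p/2}\in H_0^1$. Corollary \ref{liouville} gives $\omega\in\Nc$, so that $\omega=Q\omega=\lim Q\,du_j=0$. This is a contradiction.\cqfd

\subsection{From the Hessian to the Riesz transform}

\begin{thm}\label{modulo}
Assume either that $k=1$, or that \eqref{S} holds. Then
$$\|(I-Q)\Rz f\|_p\leq C\|f\|_p,\quad\forall f\in C_0^\infty(M).$$
\end{thm}

The proof follows the method of special functions of Burkholder \cite{Bur}. Carbonaro and Dragi\v cevi\'c \cite{CaD} used a Bellman function in a bilinear way to reprove Bakry's theorem. Here we use neither duality nor the semigroup on forms, and the curvature enters through Proposition \ref{hessian}. We need the following function.

\begin{lem}\label{bellman}
There is a $C^2$ function $\mathcal B(s,\omega)$ on $\R\times\R^m$, homogeneous of degree $p$ and depending on $\omega$ only through $|\omega|$, such that
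$$\mathcal B\leq C|s|^p-c|\omega|^p,\qquad\mathcal B_{ss}\geq c|\omega|^{p-2},\qquad|\mathcal B_\omega|\leq C|\omega|^{p-1},\qquad|\mathcal B_{s\omega}|+|\mathcal B_{\omega\omega}|\leq C|\omega|^{p-2}.$$
\end{lem}
\pr There is an even $C^2$ function $b$ on $\R$ with $b''>0$, $b(\tau)=|\tau|^p$ for $|\tau|\geq1$, and $b(0)<0$. To see this, choose $b''$ positive and continuous on $[0,1]$, with $b''(1)=p(p-1)$ and $\int_0^1b''=p$. If most of its mass lies near $0$, then $b(0)=1-\int_0^1(1-\tau)b''(\tau)d\tau<0$.

Put $\mathcal B(s,\omega)=|\omega|^pb(s/|\omega|)$, and $\mathcal B(s,0)=|s|^p$. This function is $C^2$ away from the origin, and also at the origin because $p>2$. The first two bounds follow from $b(\tau)\leq C|\tau|^p-c$ and $\inf b''>0$. The derivatives involving $\omega$ vanish where $|\omega|\leq|s|$, so the last two bounds follow by homogeneity.\cqfd

\noindent\textit{Proof of Theorem \ref{modulo}: }
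Let $\|f\|_p=1$ and $0<\varepsilon<1$. All constants below are independent of $f$ and $\varepsilon$. For $t\geq0$, put
$$u(t)=\int_{t+\varepsilon}^{t+1/\varepsilon}P_sf\,ds,\qquad v=u_t,\qquad e=Q\,du,\qquad\omega=du-e,\qquad\psi=|\omega| .$$
Then $v_t=\Delta u$, $v_{tt}=\Delta v$, $\|v\|_p\leq2$ and $\|v_t\|_p\leq C/t$.

By analyticity, $u$ and $\Delta u$ are smooth $L^p$-valued functions of $t\geq0$. Since $M$ has infinite volume, $u$, $\Delta u$ and $v$ tend to $0$ in $L^p$ as $t\to\infty$. By Lemma \ref{bochner}(2) and Corollary \ref{liouville}, $t\mapsto\omega(t)\in L^p$ is smooth and tends to $0$ as well. In particular,
$$S=\sup_{t\geq0}\|\omega(t)\|_p<\infty .$$
We have $\omega(0)=(I-Q)\Rz(P_\varepsilon-P_{1/\varepsilon})f$, which tends to $(I-Q)\Rz f$ in $L^2$ as $\varepsilon\to0$. By Fatou's lemma, it is enough to prove that $S\leq C$.

\medskip
\noindent\underline{First step: a differential inequality.} Put $\mathcal D=(v_t^2+|dv|^2)^{1/2}$ and
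$$I=\int\psi^{p-2}\mathcal D^2,\qquad J=\int\psi^{p-2}|\nabla\omega|^2,\qquad T_1=\int\psi^{p-2}|e'|^2,\qquad T_2=\int\psi^{p-1}|e''| .$$
The form $\omega$ is the differential of a function whose Laplacian is $v_t$, and $Q\omega=0$. So Proposition \ref{hessian} gives
\begin{equation}\label{JI}
J\leq C_0(I+Z),\qquad\text{where }Z(t)=\min(S^p,t^{-p}).
\end{equation}
For a constant $A\geq1$, let $E(t)=\int_M\mathcal B(Av,\omega)$. This is a $C^2$ function of $t$, and it tends to $0$ at infinity. Since $\omega_t=dv-e'$ and $\omega_{tt}=dv_t-e''$,
$$E''=\int_MA\mathcal B_s\Delta v+\langle\mathcal B_\omega,dv_t-e''\rangle+A^2\mathcal B_{ss}v_t^2+2Av_t\langle\mathcal B_{s\omega},\omega_t\rangle+\mathcal B_{\omega\omega}(\omega_t,\omega_t).$$
We integrate by parts in the terms containing $\Delta v$ and $dv_t$. This is legitimate on a complete manifold, because the forms $\mathcal B_s\,dv$ and $v_t\mathcal B_\omega$ are integrable together with their divergences: indeed $v$, $v_t$, $dv$, $\Delta v$, $dv_t$ and $\omega$ are in $L^p$, and $J<\infty$. Lemma \ref{bellman} gives
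\begin{align*}
\int A\mathcal B_s\Delta v&\geq A^2\int\mathcal B_{ss}|dv|^2-CA\int\psi^{p-2}|\nabla\omega||dv|,\\
\Big|\int\langle\mathcal B_\omega,dv_t\rangle\Big|=\Big|\int v_t\,d^\star\mathcal B_\omega\Big|&\leq C\int\psi^{p-2}|v_t|\big(A|dv|+|\nabla\omega|\big).
\end{align*}
Estimating the remaining terms by Lemma \ref{bellman} too, we find
$$E''\geq(cA^2-CA)I-CA(J+T_1)-CT_2,$$
where $c$ and $C$ do not depend on $A$. By \eqref{JI}, we can fix $A$ so large that
\begin{equation}\label{Epp}
E''\geq J-C(Z+T_1+T_2).
\end{equation}

\noindent\underline{Second step: the terms $T_1$ and $T_2$.} They vanish if $k=1$, so assume \eqref{S}. Write $e=\sum c_i(t)dh_i$, where $c_i=\langle u,d^\star\theta_i\rangle$. We have
$$c_i'=\langle v,d^\star\theta_i\rangle,\qquad c_i''=\langle v_t,d^\star\theta_i\rangle=-\langle v,\Delta^{1/2}d^\star\theta_i\rangle .$$
For $t\leq1$ we use $\|v\|_p\leq2$ and $\Delta^{1/2}d^\star\theta_i\in L^{p/(p-1)}$. For $t\geq1$ we use $\|P_t\|_{p,\infty}\leq Ct^{-n/p}$ and analyticity. This gives
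\begin{equation}\label{ci}
|c_i'|\leq C(1+t)^{-n/p},\qquad|c_i''|\leq C(1+t)^{-1-n/p}.
\end{equation}
Let $Y=\sum|dh_i|$, which lies in $L^q$ for all $2\leq q<\infty$. Applying \eqref{S} to $\psi^{p/2}$ gives $\|\psi\|_{pn/(n-2)}^p\leq CJ$. Hence $\int\psi^{p-2}Y^2\leq CJ^{(p-2)/p}$ by H\"older's inequality. It follows that
$$T_1\leq C(1+t)^{-2n/p}J^{\frac{p-2}p},\qquad T_2\leq C(1+t)^{-1-n/p}J^{\frac{p-2}{2p}}S^{p/2}.$$
By Young's inequality, the powers of $J$ can be absorbed in \eqref{Epp}. We obtain $E''\geq-\mathcal E$, where
$$\mathcal E(t)=C\Big(Z(t)+(1+t)^{-n}+(1+t)^{-\frac{2(p+n)}{p+2}}S^{\frac{p^2}{p+2}}\Big).$$
If $k=1$, we simply take $\mathcal E=CZ$.

\medskip
\noindent\underline{Third step: conclusion.} Since $p>2$, we have $\int_0^\infty tZ(t)dt=CS^{p-2}$. Since $n>2$, we get in both cases
$$\int_0^\infty t\,\mathcal E(t)dt\leq C\big(1+S^{p-2}+S^{\frac{p^2}{p+2}}\big).$$
The function $E(t)+\int_t^\infty(s-t)\mathcal E(s)ds$ is convex and tends to $0$ at infinity, so it is non-negative. On the other hand, Lemma \ref{bellman} gives $E(t)\leq C-c\|\omega(t)\|_p^p$. Taking the supremum over $t$, we find
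$$S^p\leq C\big(1+S^{p-2}+S^{\frac{p^2}{p+2}}\big).$$
All exponents on the right are less than $p$. Therefore $S\leq C$.\cqfd

\section{Applications}\label{secappl}

\subsection{Boundedness of the Riesz transform in the range $1<p<\infty$}

\noindent\textit{Proof of Theorem \ref{B}: }
The sufficient condition for \eqref{H} is Lemma \ref{Hholds}. If $M$ has one end, then $Q=0$, and Theorems \ref{modulo} and \ref{CJLL} give the second statement. The second statement contains the third.

For the remaining implication we use the obstruction found by Carron, Coulhon and Hassell \cite{CCH}. Suppose that $\Rz$ is bounded on $L^m$ and that $k\geq2$. The operator $\Pi=\Rz\Rz^\star$ is the orthogonal projection of $L^2$ onto the closure of $dC_0^\infty(M)$. By Theorem \ref{CJLL} and duality, it is bounded on $L^m$.

The form $dh_1$ is non-zero and lies in $L^2\cap L^m$, and $\Pi\,dh_1=0$ because $h_1$ is harmonic. Let $\eta_j$ be as in Proposition \ref{geom}(3). Since $h_1$ is bounded, $d(\eta_jh_1)\to dh_1$ in $L^m$. Therefore
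$$d(\eta_jh_1)=\Pi\big(d(\eta_jh_1)-dh_1\big)\to0\quad\text{in }L^m .$$
Thus $dh_1=0$, a contradiction.\cqfd

\subsection{Boundedness of the Riesz transform in the range $1<p<n$}

\noindent\textit{Proof of Theorem \ref{A}: }
Under \eqref{S}, $M$ is non-parabolic and $G\to0$ at infinity, so Proposition \ref{geom} applies. It gives $k<\infty$. If $n>m$, the functions $\eta_j$ would contradict \eqref{Sq} with $q=m$. Hence $n=m\geq3$, and \eqref{H} holds by Lemma \ref{Hholds}.

Theorem \ref{modulo} now gives the assertion about $(I-Q)\Rz$, and Theorem \ref{B} settles the case $k=1$.

Let $k\geq2$. By Theorem \ref{B}, $\Rz$ is unbounded on $L^n$. By interpolation with $L^2$, it is unbounded on $L^p$ for every $p\geq n$. For $2<p<n$, we return to the notation of the proof of Theorem \ref{modulo}. Since $c_i(t)\to0$ at infinity, \eqref{ci} gives
$$|c_i(0)|\leq C\int_0^\infty(1+t)^{-n/p}dt\leq C .$$
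Letting $\varepsilon\to0$ and recalling that $dh_i\in L^p$, we get $\|Q\Rz f\|_p\leq C\|f\|_p$. So $\Rz=(I-Q)\Rz+Q\Rz$ is bounded on $L^p$. The range $1<p\leq2$ is Theorem \ref{CJLL}.\cqfd

\subsection{Estimates on the gradient of the heat kernel}\label{secGG}

Coulhon, Jiang, Koskela and Sikora \cite[Theorem 1.2]{CJKS} proved that, on a manifold satisfying \eqref{D} and \eqref{UE}, the estimate \eqref{GG} is equivalent to the following one: for $u$ harmonic on $B(x,2t)$, $\sup_{B(x,t)}|du|$ is at most $C/t$ times the mean of $|u|$ on $B(x,2t)$. By the mean value inequality, which follows from \eqref{D} and \eqref{UE}, this is equivalent to
\begin{equation}\label{RH}
|du(x)|\leq\frac Ct\sup_{B(x,t)}|u|\qquad\text{for every }u\text{ harmonic on }B(x,t).
\end{equation}

\noindent\textit{Proof of Theorem \ref{C}: }
Condition \eqref{H} holds by Lemma \ref{Hholds}. Given $\lambda>0$, the Kato hypothesis allows us to choose a smooth $q\geq0$ with $q\geq\lambda\rho$ outside a compact set and $\|\Delta^{-1}q\|_\infty\leq\frac12$. The Neumann series for the equation $F=1+\Delta^{-1}(qF)$ then defines a smooth function with $\Delta F=qF$ and $1\leq F\leq2$. This positive supersolution gives \eqref{N}. We use it in Section \ref{secgeo}, with $\lambda=\lambda_0$. Then $\tg$ and $g$ are bi-Lipschitz, so we may read \eqref{RH} in the metric $\tg$.

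If \eqref{RH} holds, every bounded harmonic function is constant, and so $k=1$.

Conversely, let $k=1$. If $t\leq10(r(x)+R_0)$, then \eqref{RH} follows from the Cheng--Yau estimate when $r(x)\geq R_0$, and from interior elliptic estimates when $r(x)<R_0$. For larger $t$, take $R=t/3$. It then suffices to prove the following: if $R\geq R_0$, and $u$ is harmonic with $|u|\leq1$ on $\tB(o,2R)$, then $|du|_{\tg}\leq C/R$ on $\{r\leq R\}$.

This bound holds on $\{r=R\}$ by the Cheng--Yau estimate. Put $N(u)=\sup_{\{r\leq a_0\}}|du|_{\tg}$. The maximum principle for \eqref{z} gives
\begin{equation}\label{last}
|du|_{\tg}^\alpha\leq CR^{-\alpha}+CN(u)^\alpha G^{\alpha\gamma}\quad\text{on }\{r\leq R\}.
\end{equation}
It remains to show that $N(u)\leq C/R$. Otherwise there are $u_j$ and $R_j$ with $R_jN(u_j)\to\infty$. Interior estimates bound $N(u_j)$, so $R_j\to\infty$. By \eqref{last}, a subsequence of $(u_j-u_j(o))/N(u_j)$ converges smoothly on compact sets to a harmonic function $u$ on $M$, with $N(u)=1$ and $|du|_{\tg}\leq CG^\gamma$. By Proposition \ref{limits}, $u$ has a finite limit along the only end of $M$. It is therefore constant, which contradicts $N(u)=1$.\cqfd

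\end{document}
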